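\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ha}{\hat a}
\newcommand{\had}{\hat a^{\dagger}}
\newcommand{\sg}[1]{\hat\sigma_{#1}}
\newcommand{\vac}{|\mathbf 0,0\rangle}

\begin{document}

\title{Quadratic photon growth in 1- and 3-photon dynamical Casimir effects
using a resonant cyclic qutrit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cyclic qutrit is coupled with strength $g$ to a cavity mode of frequency
$\omega$, and its upper level is modulated with a small depth $\varepsilon$ at
the constant frequency $\omega$ or $3\omega$. In the dispersive regime this is
known to create a limited number of photons from vacuum, at a rate of third
order in $g$. We show that for a resonant qutrit both effects are of first order
in $g$, and that the photon number grows as $(vt)^2$ with an explicit $v$. For
the complete Hamiltonian we prove that, as $g/\omega\to0$, the growth continues
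up to a photon number of order $(\omega/g)^2$. The probability of this outcome
tends to one for the 3-photon effect and is at least
$1-O(\varepsilon^6/\omega^6)$ for the 1-photon effect. The atomic excitation can
be kept arbitrarily small. For suitable coupling ratios, no modulation of the
levels with the same depth and the same atomic excitation is faster by more than
a numerical factor.
\end{abstract}

\maketitle

\section{Introduction}

In the \emph{cavity dynamical Casimir effect} (DCE), a resonant variation of the
system parameters turns vacuum fluctuations into photons \cite{rev,meta}. In
circuit Quantum Electrodynamics (circuit QED) the nonstationary element can be a
single artificial atom, which stays close to its ground state while the field is
excited \cite{jpcs,igor}. This is normally ensured by detuning the atom far from
the cavity. The detuning has two costs: the transition rates are of high order in
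the coupling $g$, and the atom induces a Kerr nonlinearity that spoils the
resonance.

Atoms without inversion symmetry can have cyclic ($\Delta$-type) transitions
\cite{liu}. Dessano and Dodonov \cite{DD} found that modulating the levels of a
dispersive cyclic qutrit near $\omega$ or $3\omega$, where $\omega$ is the cavity
frequency, gives 1- and 3-photon DCE. For modulation depth $\varepsilon$ their
rates scale as $\varepsilon g^3$ and the Kerr coefficient as $g^4$, so for
$\varepsilon\sim g$ the photon number is limited. Dodonov \cite{four} later
obtained 3-, 4- and 5-photon DCE by modulating the cavity frequency. There a
single transition can be enhanced to first order in $g$, at a degeneracy where
the dressed-state is half atomic, but the Kerr limitation remains. Known ways to
obtain more photons in related setups include chirped modulation \cite{LZ}, a
compensating Kerr medium \cite{kerr} and optimized pulses \cite{crotti}. One can
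also make the rotating and counter-rotating couplings of a qubit comparable,
using two tones \cite{jpcs} or a deep modulation \cite{huang}. Equal couplings
give quadratic photon growth \cite{jpcs}, but they drive the excitation
probability of the qubit to $1/2$.

Here we keep the Hamiltonian and the weak single-tone modulation of
Ref.~\cite{DD}, and tune the qutrit \emph{into} resonance. The atom is then
protected by dark states. Dodonov and Dodonov \cite{ladder} used the dark states
of a resonant ladder atom to show that such a detector does not block the
2-photon DCE of a modulated cavity, and Villas-Boas \emph{et al.} \cite{dark}
drove a ladder of dark states with classical fields. In our case the cavity is
stationary, and the cyclic atom is itself the source.

We find that the field amplitude grows linearly in time, with a speed
$v\propto\varepsilon g/\omega$. We prove this with all the counter-rotating terms
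(CRT) included, up to photon numbers of order $(\omega/g)^2$. For the 3-photon
effect we also show that the saturation disappears in the regime
$\varepsilon\sim g$ of Ref.~\cite{DD}. Finally, we derive a speed limit, which
shows that the dependence on time, coupling, modulation depth and atomic
excitation is optimal.

\section{Physical system}

With $\hbar=1$, the Hamiltonian is
\begin{equation}
\hat H=\omega\hat n+E_1\sg{11}+(E_2-\varepsilon\cos\eta t)\sg{22}
+(\ha+\had)\hat X,\qquad
\hat X=\sum_{0\le k<l\le2}g_{kl}(\sg{kl}+\sg{lk}),
\label{H}
\end{equation}
where $\hat n=\had\ha$, $\sg{kl}=|\mathbf k\rangle\langle\mathbf l|$ and
$g_{kl}>0$. We write $g=\max g_{kl}$, $n_{ph}=\langle\hat n\rangle$ and
$P_k=\langle\sg{kk}\rangle$. The initial state is always $\vac$. We choose
\begin{equation*}
E_1=\omega-\Delta,\qquad E_2=2\omega-\Delta,\qquad
\eta\approx J\omega\quad(J=1,3),
\end{equation*}
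with a detuning $|\Delta|\ll g$.

Let $\hat N=\hat n+\sg{11}+2\sg{22}$, $s=\eta t/J$, $z=\varepsilon/\eta$ and
$\chi=z\sin Js$. The transformation $\exp(-is\hat N+i\chi\sg{22})$ changes
neither the photon statistics nor the populations. Up to a constant, it gives
exactly
\begin{align}
\hat H_I&=(\omega-\eta/J)\hat N+\Delta\sg{00}
+\had\mathcal B(s)+\ha\mathcal B^\dagger(s),\label{HI}\\
\mathcal B(s)&=g_{01}(\sg{01}+e^{2is}\sg{10})
+g_{12}(e^{i\chi}\sg{12}+e^{2is-i\chi}\sg{21})
+g_{02}(e^{-is+i\chi}\sg{02}+e^{3is-i\chi}\sg{20}).\notag
\end{align}
For $\eta=J\omega$, the average over $s$ is the \emph{resonant Hamiltonian}
\begin{equation}
\hat H_r=\Delta\sg{00}+\had B+\ha B^T,\qquad
B=\begin{pmatrix}0&b_{01}&b_{02}\\0&0&b_{12}\\b_{20}&b_{21}&0\end{pmatrix}.
\label{Hr}
\end{equation}
In terms of the Bessel functions $\mathcal J_m=\mathcal J_m(z)$, we have
$b_{01}=g_{01}$, $b_{12}=g_{12}\mathcal J_0$ and
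\begin{align*}
J=3:&\quad b_{20}=g_{02}\mathcal J_1,\quad b_{02}=b_{21}=0,\\
J=1:&\quad b_{02}=g_{02}\mathcal J_1,\quad b_{21}=g_{12}\mathcal J_2,\quad
b_{20}=g_{02}\mathcal J_3.
\end{align*}
For $J=3$, every step of the cycle
$|\mathbf0,n\rangle\to|\mathbf2,n+1\rangle\to|\mathbf1,n+2\rangle\to
|\mathbf0,n+3\rangle$ is resonant. For $J=1$ the dominant cycle is
$|\mathbf0,n\rangle\to|\mathbf2,n-1\rangle\to|\mathbf1,n\rangle\to
|\mathbf0,n+1\rangle$. In both cases the vacuum is coupled through the CRT
$b_{20}\had\sg{20}$.

These interactions are linear in $\ha$ and $\had$ with bounded coefficients.
Hence $\hat H_r$ is essentially self-adjoint on finite combinations of Fock
states, and all moments of $\hat n$ stay finite at finite times.

\section{1- and 3-photon DCE at resonance}

\subsection{Growth law}

To identify the speed, replace $\ha$ by a large number $\alpha=re^{i\theta}$. The
interaction in Eq.~(\ref{Hr}) becomes $rh(\theta)$, with
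$h=e^{-i\theta}B+e^{i\theta}B^T$. The eigenvalues of $h$ solve
$\Lambda^3-S\Lambda-D=0$, where $S=|h_{01}|^2+|h_{12}|^2+|h_{20}|^2$ and
\begin{equation}
D(\theta)=2b_{01}\left[b_{12}b_{20}\cos3\theta+A\cos\theta\right],\qquad
A=b_{12}b_{02}+b_{21}b_{20}+b_{21}b_{02}.
\label{D}
\end{equation}
At a zero of $D$ the eigenvalues are $0$ and $\pm\sqrt S$, and the middle one has
slope $\Lambda'=-D'/S$. Hamilton's equations for the energy $r\Lambda(\theta)$
are $\dot r=\Lambda'/2$ and $r\dot\theta=-\Lambda/2$. Along such a direction the
phase is therefore locked and the amplitude changes at a constant rate.

For $J=3$ the outgoing directions are $\theta_j=\pi/6,\,5\pi/6,\,3\pi/2$. For
$J=1$ and small $z$ the only one is $\theta_j=\pi/2$. In both cases the speed is
\begin{equation}
v=\frac{b_{01}\,|A-3b_{12}b_{20}|}
{b_{01}^2+(b_{12}-b_{21})^2+(b_{02}-b_{20})^2}=v_0\,[1+O(z^2)],\qquad
v_0=\frac{\varepsilon}{2\omega}\,
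\frac{g_{01}g_{12}g_{02}}{g_{01}^2+g_{12}^2}.
\label{v}
\end{equation}
The product of the three couplings appears, as in the dispersive rates of
Ref.~\cite{DD}, but two powers of the detunings in the denominator are replaced
by couplings. The normalized null vector $u_j$ of $h(\theta_j)$ has excited-state
weight $q+O(z)$, where
\begin{equation*}
q=g_{01}^2/(g_{01}^2+g_{12}^2).
\end{equation*}

This classical picture does not tell whether the vacuum reaches the outgoing
directions, nor how long the nonresonant terms can be ignored. Our main result
answers both questions.

\emph{Fix the ratios $g_{kl}/g$, a sufficiently small $z>0$, and the ratio
$\Delta/g\in[-z,z]$, with $\Delta\neq0$ if $J=1$. Let $\eta=J\omega$. There are
constants $c,C>0$, independent of $g/\omega$, with the following property. For
every $\delta>0$ there is a $T$ such that, for all sufficiently small $g/\omega$,
the evolution of $\vac$ under the complete Hamiltonian (\ref{H}) satisfies}
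\begin{align}
\mathrm{Prob}\left\{\left|\frac{\sqrt n}{vt}-1\right|\le
\delta+C\frac{g^2t}{\omega}\right\}&\ge w-\delta
&&\text{for}\quad \frac Tg\le t\le\frac{c\,\omega}{g^2},\label{main}\\
1-P_0(t)&\le2\,\frac{g_{01}^2}{g_{12}^2}+O(z)
&&\text{for}\quad 0\le t\le\frac{c\,\omega}{g^2}.\label{atom}
\end{align}
\emph{Here $n$ is the measured photon number, $w=1$ for $J=3$, and
$w=1-O(z^6)$ for $J=1$. The constants in $O(z^k)$ depend only on the ratios
$g_{kl}/g$.}

Taking $c$ and $\delta$ small, we obtain $n_{ph}\ge\mathrm{const}\,(\omega/g)^2$
at $t=c\omega/g^2$. By Eq.~(\ref{atom}), the atom stays near its ground state
throughout if $g_{01}\ll g_{12}$.

The proof has three parts. Appendix~\ref{A} shows that every state in the
continuous subspace of $\hat H_r$ turns into wave packets moving along the
directions $\theta_j$. Appendix~\ref{B} estimates the weight $w$ of the vacuum in
that subspace. Appendix~\ref{C} follows the packets under the complete
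Hamiltonian.

\subsection{Modulation depth comparable to the coupling}

Above, $g/\omega\to0$ at fixed $\varepsilon/\omega$. For $J=3$ we can also treat
the regime $\varepsilon\sim g$, in which the dispersive effect saturates. Set
$\Delta=0$. The unmodulated resonant interaction annihilates the dark states
\begin{equation*}
|\zeta_N\rangle=\sqrt{1-q_N}\,|\mathbf0,N\rangle
-\sqrt{q_N}\,|\mathbf2,N-2\rangle,\qquad
q_N=\frac{g_{01}^2N}{g_{01}^2N+g_{12}^2(N-1)}\qquad(N\ne1).
\end{equation*}
The second-order level shifts are now comparable to $v$. Their part linear in $N$
is compensated by the constant modulation frequency
\begin{equation}
\eta=3(\omega+\nu),\qquad \nu=\frac{4g_{02}^2}{3\omega}(2q-1).
\label{eta}
\end{equation}
Fix $\varepsilon/g$ and the ratios $g_{kl}/g$. We show in Appendix~\ref{Dd} that,
for bounded $v_0t$, the exact state differs by $O(g/\omega)$ from the state
evolved with
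\begin{equation}
\hat H_{ef}=\sum_{N=0,3,6,\dots}\Big[(d_N-\nu N)|\zeta_N\rangle\langle\zeta_N|
-\Theta_N\big(|\zeta_{N+3}\rangle\langle\zeta_N|+h.c.\big)\Big],
\label{Hef}
\end{equation}
where
\begin{align}
\Theta_N&=\frac{\varepsilon g_{02}}{6\omega}\sqrt{(N+1)(1-q_N)q_{N+3}},
\label{rate}\\
\omega d_N&=q_N\left[g_{02}^2\frac{4N-5}{3}+g_{12}^2\frac{N-2}{2}\right]
-(1-q_N)\left[g_{02}^2\frac{4N+1}{3}+g_{01}^2\frac{N+1}{2}\right].\notag
\end{align}
Since $qg_{12}^2=(1-q)g_{01}^2$, we have $d_N-\nu N=\mathrm{const}+O(1/N)$, so
there is no Kerr term. We also prove in Appendix~\ref{Dd} that, under
$\hat H_{ef}$,
\begin{equation}
n/(v_0t)^2\to1\ \text{ in probability},\qquad 1-P_0\to q\qquad(t\to\infty).
\label{ball}
\end{equation}
Thus, for any fixed $\varepsilon/g$, any prescribed photon number is exceeded
with probability arbitrarily close to one once $g/\omega$ is small enough.

\subsection{Speed limit}

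Consider now any static levels $E_1,E_2\ge0$, dispersive or not, and let
$\hat H_0$ be the unmodulated Hamiltonian. Add a modulation
$\hat V=\varepsilon_1(t)\sg{11}+\varepsilon_2(t)\sg{22}$ of any shape, with
$|\varepsilon_k(t)|\le\varepsilon$. If $1-P_0\le P$ up to the time $t$, then
\begin{equation}
\sqrt{n_{ph}(t)}\le1+\frac{4g}{\omega}+\frac{8\varepsilon g\sqrt P}{\omega}\,t.
\label{limit}
\end{equation}
To see this, note that $\|\hat X\|\le2g$ and $(\ha+\had)^2\le4\hat n+2$. Hence
\begin{equation*}
\left|\frac{d\langle\hat H_0\rangle}{dt}\right|
=\left|\langle[\hat V,(\ha+\had)\hat X]\rangle\right|
\le2\|\hat V\psi\|\,\|(\ha+\had)\hat X\psi\|
\le8\varepsilon g\sqrt P\,(\sqrt{n_{ph}}+1).
\end{equation*}
Moreover, $\langle\hat H_0\rangle=0$ initially, and
$\langle\hat H_0\rangle\ge\omega n_{ph}-4g\sqrt{n_{ph}}$. Let $R$ be the maximum
of $\sqrt{n_{ph}}$ on $[0,t]$, and let $L$ be the last term of
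Eq.~(\ref{limit}). Then $R(R-4g/\omega)\le L(R+1)$, which is impossible for
$R>1+4g/\omega+L$.

For $g_{01}\le g_{12}=g_{02}$ our scheme has $v_0\ge\varepsilon g_{01}/4\omega$
and $P=2g_{01}^2/g^2+O(z)$. For small $z$, the slope in Eq.~(\ref{limit}) is then
less than $50v$. The law $\sqrt n\sim\varepsilon g\sqrt P\,t/\omega$ is therefore
optimal up to a numerical factor, even among chirped, multi-tone and optimized
modulations of the levels.

\section{Discussion and conclusions}

For detunings of order $\omega$, the dispersive rates out of the vacuum are of
order $\varepsilon(g/\omega)^3$ \cite{DD}. The speed (\ref{v}) is larger by a
factor of order $(\omega/g)^2$. As an illustration, the rate formula of
Ref.~\cite{DD} gives $2.2\times10^{-5}\omega$ for the first 3-photon transition
in its Fig.~1, where $(g_{01},g_{12},g_{02})=(0.05,0.06,0.03)\omega$,
$\varepsilon\approx0.1\omega$ and the atomic excitation reaches about $12\%$. At
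resonance, with $g_{01}$ lowered to $0.02\omega$, Eq.~(\ref{rate}) gives
$\Theta_0\approx1.9\times10^{-4}\omega$ with $q_N\le1/7$. These numbers are
evaluations of leading-order formulas, not simulations.

The photon statistics also changes. The distributions found in Ref.~\cite{DD} are
broad and have no peak at $n_{ph}$, whereas Eq.~(\ref{main}) describes a peak of
small relative width. For $J=3$ the state is a superposition of three packets
separated by $120^\circ$. Their weights are asymptotically equal, because
$e^{2\pi i\hat N/3}$ commutes with $\hat H_r$ and fixes the vacuum. Related
three-component cat states occur as eigenstates of $\mathbb Z_3$ Rabi models at
deep strong coupling \cite{Z3}.

Our results concern the lossless three-level model. They are asymptotic in
$g/\omega$, and we have not computed $c$, $C$ or $T$. The regime
$\varepsilon\sim g$ is covered only for $J=3$. The 1-photon effect starts slowly
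when the modulation is very weak: the vacuum is coupled only through
$b_{20}=O(gz^3)$, so $T$ is at least of order $z^{-3}$. The 3-photon effect is
thus the better candidate for an experiment.

In conclusion, a resonant cyclic qutrit under a weak modulation of constant
frequency produces 1- and 3-photon DCE at first order in the coupling. The photon
number grows quadratically up to order $(\omega/g)^2$, the atom can be kept near
its ground state, and the speed has the best scaling that a modulation of the
levels allows.

\appendix

\section{Outgoing wave packets}\label{A}

In Appendices \ref{A}--\ref{C}, couplings and energies are measured in units of
$g$, and we put $\tau=gt$ and $\lambda=g/\omega$. The displacement operator is
$\hat{\mathcal D}(\alpha)$.

Let $\psi$ lie in the continuous subspace of $\hat H_r$, and let $\delta>0$. We
show that for all large $T$
\begin{equation}
\Big\|e^{-i\hat H_rT}\psi-\sum_ju_j\otimes
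\hat{\mathcal D}(vTe^{i\theta_j})\varphi_j\Big\|\le\delta,\qquad
\|(1+\hat n)^2\varphi_j\|\le C_\delta\ln^4T,
\label{packets}
\end{equation}
for some field states $\varphi_j$ that depend on $T$.

\emph{Solutions at large amplitude.} Write $\ha=(ix-p)/\sqrt2$ with
$p=-i\partial_x$. Then $\hat H_r=\Delta\sg{00}+xM_x+pM_p$, with the Hermitian
matrices $M_x=i(B^T-B)/\sqrt2$ and $M_p=-(B+B^T)/\sqrt2$. Since $D(0)>0$, $M_p$
is invertible, and $\hat H_ry=Ey$ becomes
\begin{equation}
y'=iM_p^{-1}(E-\Delta\sg{00}-xM_x)\,y.
\label{ode}
\end{equation}
By Eq.~(\ref{D}), the roots $k_j$ of $\det(M_x+kM_p)=0$ are distinct. They are
$0,\pm\sqrt3$ for $J=3$, and $0,\pm i\kappa$ for $J=1$, where
$\kappa^2=(A-3b_{12}b_{20})/(A+b_{12}b_{20})>0$. Each real root gives the line
$p=k_jx$ that contains the direction $\theta_j$, with null vector $u_j$. By the
Hellmann--Feynman formula, the velocity $ve^{i\theta_j}$ has $(x,p)$ components
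$(v_j,k_jv_j)$, where $v_j=u_j^\dagger M_pu_j\neq0$. We also write $u_j$ for the
null vectors of the complex roots.

In the basis $u_j$, a substitution $y\to(1+Y_1/x+Y_2/x^2)y$ makes
Eq.~(\ref{ode}) diagonal up to an integrable term $O(x^{-2})$. Levinson's theorem
\cite{CL} then gives, on each half-line, a basis of solutions
\begin{equation}
\exp\left[ik_jx^2/2+i\beta_j(E)x+i\rho_j(E)\ln|x|\right]
\left[u_j+O(1/|x|)\right],
\label{asym}
\end{equation}
uniformly for bounded real $E$, with $\beta_j$ and $\rho_j$ polynomial in $E$.
For real $k_j$ one has $\beta_j=(E-\Delta u_j^\dagger\sg{00}u_j)/v_j$, and
$\rho_j$ is real because $y^\dagger M_py$ does not depend on $x$.

\emph{Eigenfunction expansion.} The invertibility of $M_p$ gives
$|y(x)|^2\le C(1+|x|)(\|y\|^2+\|\hat H_ry\|^2)$. So $(1+x^2)^{-1}$ times the
spectral projection on a bounded interval is a Hilbert--Schmidt operator, and the
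expansion in generalized eigenfunctions \cite{PSW} applies. It states that, if
$m$ is the spectral measure of $\psi$ and $f$ is bounded with bounded support,
\begin{equation*}
[f(\hat H_r)\psi](x)=\int f(E)\,y_E(x)\,dm(E),
\end{equation*}
where $y_E$ solves Eq.~(\ref{ode}) and $y_E/(1+x^2)\in L^2$ for $m$-almost every
$E$.

At the cost of an arbitrarily small error in $\psi$, we restrict $m$ to a set on
which $|E|$ and $|y_E(0)|$ are bounded. The growing Gaussian is absent from
$y_E$. Hence, for $\pm x\ge1$,
\begin{equation}
y_E(x)=\sum_{k_j\ \mathrm{real}}F_j^\pm(E)\,
e^{ik_jx^2/2+i\beta_jx+i\rho_j\ln|x|}\,u_j+O(1/|x|),
\label{yE}
\end{equation}
with bounded $F_j^\pm$ and a uniform remainder.

\emph{Absolute continuity.} Take $f=\exp(-i\beta_jx_0-i\rho_j\ln|x_0|)$. We have
$\|f(\hat H_r)\psi\|=\|\psi\|$, and the $u_j$ are linearly independent. So the
$j$th term of Eq.~(\ref{yE}), integrated against $f\,dm$, has an $L^2$ norm
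bounded uniformly in $x_0$. Put $x=x_0+\xi$ and let $x_0\to\pm\infty$. Fatou's
lemma shows that $\int e^{i\beta_j\xi}F_j^\pm dm$ is square integrable in $\xi$.
Therefore $F_j^\pm dm=\tilde F_j^\pm dE$ with $\tilde F_j^\pm\in L^2$.

Where all the $F_j^\pm$ vanish, either $y_E=0$ or $E$ is an eigenvalue, and both
sets are $m$-null. Thus $m$ is absolutely continuous. By the Riemann--Lebesgue
lemma and dominated convergence, the contributions to $e^{-i\hat H_rT}\psi$ of
the remainder in Eq.~(\ref{yE}) and of any bounded $x$-interval vanish in norm as
$T\to\infty$.

\emph{Form of the packets.} It remains to study the integrals
\begin{equation*}
I(x)=\int e^{-iET+i\beta_jx+i\rho_j\ln|x|}\,\tilde F_j^\pm(E)\,dE,
\qquad\pm x\ge x_1.
\end{equation*}
For large $x_1$ the map $\tilde F\mapsto I$ is bounded in $L^2$, uniformly in
$T$. Indeed, insert a smooth cutoff in $E$ and compose the map with its adjoint.
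Since $|\ln(x/x')|\le|x-x'|/x_1$, two integrations by parts bound the resulting
kernel by $C(1+|x-x'|)^{-2}$. We may therefore take $\tilde F$ smooth and
compactly supported, at the cost of another small error.

Let $\xi=x-v_jT$. Integration by parts gives
$|I|\le C_l\ln^l(2+|x|)\,(1+|\xi|)^{-l}$ for every $l$, so the region
$|\xi|>\sqrt T$ is negligible. In the remaining region, replacing $\ln|x|$ by
$\ln|v_jT|$ costs $O(T^{-1/4})$ in norm. Up to a constant phase, the $j$th term
is then the function
\begin{equation*}
\varphi_j(\xi)=e^{ik_j\xi^2/2}\int e^{i\beta_j\xi+i\rho_j\ln|v_jT|}\,
\tilde F(E)\,dE
\end{equation*}
displaced by $(v_jT,k_jv_jT)$. Each application of $\xi$ or $\partial_\xi$ to
$\varphi_j$ costs at most a factor $C\ln T$ in norm. This proves
Eq.~(\ref{packets}).

\section{Weight of the bound states}\label{B}

Let $w$ be the weight of $\vac$ in the continuous subspace of $\hat H_r$. For
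$J=3$ all the $k_j$ are real. No nonzero combination of the solutions
(\ref{asym}) is then square integrable, so $w=1$. (In this case the vacuum sector
is a Jacobi matrix with periodically modulated entries, a class whose spectra
were analyzed by Janas and Naboko \cite{JN}.)

For $J=1$ the leading exponents are $0$ and $\pm\kappa x^2/2$, so the Stokes rays
are the four diagonals of the complex $x$-plane. Each closed quadrant contains
exactly one of them. It therefore lies in a sector that carries a basis of
solutions with the asymptotics (\ref{asym}), with $\ln x$ in place of $\ln|x|$
\cite{FIKN}. An eigenfunction $y$ is entire and square integrable on both real
half-axes, so in each quadrant it is a multiple of the member with exponent
$-\kappa x^2/2+i\beta x$. Thus $e^{\kappa x^2/2-i\beta x}y$ is entire and
polynomially bounded, and so it is a polynomial.

In the Bargmann representation ($\had=\xi$, $\ha=\partial_\xi$) the eigenfunction
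consequently has the form
\begin{equation*}
e^{-\mu\xi^2/2+\gamma\xi}\,(e\,\xi^K+e'\xi^{K-1}+e''\xi^{K-2}+\dots),
\qquad|\mu|<1,
\end{equation*}
with a vector polynomial of degree $K\ge0$. Put $\tilde B=B-\mu B^T$ and
$F=\gamma B^T+\Delta\sg{00}-E$. The highest powers in the eigenvalue equation
give
\begin{equation}
\tilde Be=0,\qquad\tilde Be'+Fe=0,\qquad\tilde Be''+Fe'+KB^Te=0,
\label{top}
\end{equation}
where absent coefficients are zero. We have
\begin{equation*}
\tilde B=\begin{pmatrix}0&b_{01}&b_{02}-\mu b_{20}\\
-\mu b_{01}&0&b_{12}-\mu b_{21}\\
b_{20}-\mu b_{02}&b_{21}-\mu b_{12}&0\end{pmatrix},\qquad
\det\tilde B=b_{01}(1-\mu)\left[b_{12}b_{20}(1+\mu+\mu^2)-A\mu\right].
\end{equation*}
The only root with $|\mu|<1$ is $\mu=z^2/24+O(z^4)$, and there $\tilde B$ has
rank two. Its right and left null vectors are
\begin{equation*}
e=(1,e_1,e_2)^T,\quad e_1=O(z^3),\quad
e_2=\frac{\mu b_{01}}{b_{12}-\mu b_{21}},\qquad
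\ell=\big(O(z^2),O(z^3),1\big).
\end{equation*}
In particular, $\ell B^Te=b_{02}+O(z^3)$ is of exact order $z$.

If $K=0$, then $Fe=0$. Its last two components read
$\gamma(b_{01}+b_{21}e_2)=Ee_1$ and $\gamma(b_{02}+b_{12}e_1)=Ee_2$. The
determinant of this system has modulus $b_{01}e_2[1+O(z^2)]\neq0$, so
$\gamma=E=0$. The first component then gives $\Delta=0$, which we have excluded.

If $K\ge1$, let $\Omega=|E|+|\Delta|$. The condition $\ell Fe=0$ gives
$\gamma=O(z\Omega)$, so $(Fe)_0=O(\Omega)$ and $(Fe)_1=O(z\Omega)$. The same
condition allows us to subtract a multiple of $e$ from $e'$ when computing
$\ell Fe'$, so we take $e'_0=0$. The second equation in (\ref{top}) then gives
$e'_2=O(z\Omega)$ and $e'_1=O(\Omega)$, whence $\ell Fe'=O(z\Omega^2)$. The third
equation gives $K\,\ell B^Te=-\ell Fe'$, that is, $K=O(\Omega^2)$.

Since $|\Delta|\le z$, every eigenvalue satisfies $|E-\Delta|\ge c_1$, with
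$c_1>0$ independent of $z$. Finally,
$(\hat H_r-\Delta)\vac=b_{20}|\mathbf2,1\rangle$, so
\begin{equation*}
1-w\le b_{20}^2/c_1^2=O(z^6).
\end{equation*}

\section{Evolution under the complete Hamiltonian}\label{C}

\emph{Initial stage.} Here $s=\tau/\lambda$. The function
$\mathcal B_1(s)=\int_0^s(\mathcal B-B)\,ds'$ is bounded. The vector
$[1-i\lambda(\had\mathcal B_1+\ha\mathcal B_1^\dagger)]e^{-i\hat H_r\tau}\vac$
solves the Schr\"odinger equation for $\hat H_I$ with a residual $O(\lambda)$ on
any fixed interval $[0,T]$. On that interval the exact state is therefore within
$O(\lambda)$ of $\psi=e^{-i\hat H_r\tau}\vac$.

Write $\psi_k=\langle\mathbf k|\psi\rangle$. The norm
$\|\hat H_r\psi\|=(\Delta^2+b_{20}^2)^{1/2}=O(z)$ is conserved, and
\begin{align*}
(\hat H_r\psi)_0&=\Delta\psi_0+b_{01}\had\psi_1+(b_{02}\had+b_{20}\ha)\psi_2,\\
(\hat H_r\psi)_1&=b_{01}\ha\psi_0+(b_{12}\had+b_{21}\ha)\psi_2.
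\end{align*}
Multiply these equations by $(1+\hat n)^{-1/2}$. Both $(1+\hat n)^{-1/2}\ha$ and
$(1+\hat n)^{-1/2}\had$ are contractions, and the latter is bounded below by
$1/\sqrt2$. We get $\|\psi_1\|=O(z)$ and
$\|\psi_2\|\le\sqrt2\,g_{01}/g_{12}+O(z)$. This proves Eq.~(\ref{atom}) for
$\tau\le T$.

\emph{Floquet states of the atom.} For $\tau\ge T$ we adapt the time-dependent
Born--Oppenheimer construction \cite{hag}. On $2\pi$-periodic functions of $s$
with values in $\mathbb C^3$, and with the $s$-averaged scalar product, define
\begin{equation*}
\mathcal K(\alpha)=-i\lambda^{-1}\partial_s+\alpha^*\mathcal B(s)
+\alpha\mathcal B^\dagger(s),\qquad\alpha=re^{i\theta}.
\end{equation*}
The operator $\lambda\mathcal K$ depends only on $(\lambda r,\theta)$, and does
so analytically. At $\lambda r=0$ it has an isolated triple eigenvalue zero. Its
restriction to the corresponding spectral subspace, divided by $\lambda r$, is
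analytic and reduces to $h(\theta)$ at $\lambda r=0$ \cite{kato}.

Since $h(\theta_j)$ has simple spectrum, on a fixed neighborhood $U$ of
$(0,\theta_j)$ the operator $\mathcal K$ has a simple eigenvalue
$\mathcal E=r\Lambda(\lambda r,\theta)$. It has a normalized eigenvector
$u(\lambda r,\theta;s)$ and a reduced resolvent $G=r^{-1}G_0(\lambda r,\theta)$,
which inverts $\mathcal K-\mathcal E$ on $u^\perp$ and annihilates $u$. The
functions $\Lambda$, $u$ and $G_0$ are analytic on $U$, with $u$ in the Sobolev
space $H^1$ and $G_0$ mapping $L^2$ to $H^1$. Each derivative with respect to
$\alpha$ therefore gains a factor $1/r$, uniformly in $\lambda$, and our
estimates hold pointwise in $s$. At $(0,\theta_j)$ we have $\Lambda=0$,
$\partial_\theta\Lambda=2v$ and $u=u_j$.

\emph{Trajectory.} Let $i\dot\alpha=\partial\mathcal E/\partial\alpha^*
=\langle u,\mathcal Bu\rangle$, with $\alpha(T)=vTe^{i\theta_j}$. If $U$ is
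small, $\dot r=\partial_\theta\Lambda/2$ lies between $v/2$ and $2v$ while the
trajectory is in $U$. The energy $\mathcal E=O(\lambda T^2)$ is conserved, so
$\Lambda=O(\lambda\tau)$. It follows that
\begin{equation}
\theta=\theta_j+O(\lambda\tau),\qquad r=v\tau\,[1+O(\lambda\tau)],
\label{traj}
\end{equation}
with constants independent of $T$ and $\lambda$. Hence the trajectory stays in
$U$ for $\tau\le c/\lambda$, provided $c$ is small.

\emph{Fluctuations.} Choose the phase of $u$ so that $\langle u,\dot u\rangle=0$,
and seek the state in the form $\hat{\mathcal D}(\alpha)\Phi(\tau,s)$ at
$s=\tau/\lambda$. After removing a scalar phase, it suffices to solve
\begin{equation*}
i\partial_\tau\Phi=(\mathcal K-\mathcal E+\hat W)\Phi,\qquad
\hat W=\Delta\big(\sg{00}-\langle u,\sg{00}u\rangle\big)
+\big[\had(\mathcal B-i\dot\alpha)+h.c.\big].
\end{equation*}
Note that $\langle u,\hat Wu\rangle=0$. Define
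\begin{equation*}
\hat u_1=-G\hat Wu,\qquad\hat u_2=G(i\dot u-\hat W\hat u_1),\qquad
\hat h_f=-\langle u,\hat WG\hat Wu\rangle.
\end{equation*}
These are polynomials in $\ha,\had$ of degrees $1,2,2$, with coefficients of
order $r^{-1},r^{-2},r^{-1}$, respectively. Take
$\Phi=(u+\hat u_1+\hat u_2)\varphi$, where $i\dot\varphi=\hat h_f\varphi$ and
$\varphi(T)=\varphi_j$. Substitution leaves the residual
\begin{equation}
\left[i\partial_\tau(\hat u_1+\hat u_2)+(\hat u_1+\hat u_2)\hat h_f
-\hat W\hat u_2\right]\varphi,
\label{res}
\end{equation}
whose norm is at most $C\tau^{-2}\|(1+\hat n)^2\varphi\|$.

By second-order perturbation theory, the quadratic part of the Hermitian operator
$\hat h_f$ is one half of the Hessian form of $\mathcal E$. The Heisenberg
equation for $Z=(x,p)^T$ is thus $\dot Z=r^{-1}M(\lambda r,\theta)Z+O(r^{-1})$,
where $M$ is continuous and the last term is a c-number. At $\lambda=0$ the
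function $\mathcal E$ is homogeneous of degree one, so its Hessian is singular.
Then $M(0,\theta_j)$ has zero trace and zero determinant, and is nilpotent.

We can therefore choose a norm on $\mathbb R^2$, and shrink $U$, so that
$\|M\|\le v/16$ on $U$. Since $r\ge v\tau/2$, Gronwall's inequality bounds the
coefficients of the affine map $Z(T)\mapsto Z(\tau)$ by $C(\tau/T)^{1/8}$.
Together with Eq.~(\ref{packets}), this gives
\begin{equation}
\|(1+\hat n)^2\varphi(\tau)\|\le C_\delta\,(\tau/T)^{1/2}\ln^4T.
\label{mom}
\end{equation}
The time integral of the residual (\ref{res}) is then $O(T^{-1}\ln^4T)$,
uniformly up to $\tau=c/\lambda$. The terms $\hat u_1\varphi$ and
$\hat u_2\varphi$ obey the same bound.

\emph{End of the proof.} Apply Eq.~(\ref{packets}), with a sufficiently small
error, to the continuous component of $\vac$. Choose $T$ large and then $\lambda$
small, noting that $u=u_j+O(\lambda T)$ at $\tau=T$. For
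$T\le\tau\le c/\lambda$, the exact evolution of this component from time $T$ is
arbitrarily close to a sum of packets
$u\otimes\hat{\mathcal D}(\alpha)\varphi$, one for each $j$. Each packet
satisfies
\begin{equation*}
\|(\sqrt{\hat n}-r)\hat{\mathcal D}(\alpha)\varphi\|\le
r^{-1}\|(\hat n-r^2)\hat{\mathcal D}(\alpha)\varphi\|\le C\|(1+\hat n)\varphi\|,
\end{equation*}
which by Eq.~(\ref{mom}) is an arbitrarily small fraction of $v\tau$. By
Eq.~(\ref{traj}), this component lies, up to an arbitrarily small error, in the
range of photon numbers specified in Eq.~(\ref{main}). It has squared norm $w$
and stays orthogonal to the evolved bound component. This proves
Eq.~(\ref{main}).

Different packets are separated by distances of order $\tau$, so their overlaps
are negligible. Each has excited-state weight $q+O(z)+O(c)$, and the bound
component has norm $O(z^3)$. Since $q\le g_{01}^2/g_{12}^2$, decreasing $c$ gives
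Eq.~(\ref{atom}) for $\tau\ge T$.

\section{Ladder of dark states}\label{Dd}

\emph{Effective Hamiltonian.} Let $J=3$ and $\Delta=0$, with $g$ and
$\varepsilon$ both of order $\lambda\omega$. Expanding Eq.~(\ref{HI}) in $z$
gives $\hat H_I=\sum_{|m|\le3}\hat V_me^{ims}+\hat V'(s)-\nu\hat N
+O(\lambda^3)$. Here $\hat V_{-m}=\hat V_m^\dagger$ and
\begin{gather*}
\hat V_0=\had(g_{01}\sg{01}+g_{12}\sg{12})+h.c.,\qquad
\hat V_1=g_{02}\ha\sg{20},\\
\hat V_2=\had(g_{01}\sg{10}+g_{12}\sg{21}),\qquad
\hat V_3=g_{02}\had\sg{20}.
\end{gather*}
The term $\hat V'$ is linear in $z$, and its average is
$\bar V'=(\varepsilon g_{02}/6\omega)(\had\sg{20}+h.c.)$. The kernel of
$\hat V_0$ is spanned by the $|\zeta_N\rangle$, and its other eigenvalues have
modulus at least $g_{01}$.

We seek a solution $\phi+\phi_1(s)+\phi_2(s)$, with $\phi\in\ker\hat V_0$ and
$\phi_k=O(\lambda^k)$, in which each term also depends on the slow time
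$\lambda^2\omega t$. The first-order equation is solved by
$\phi_1=\phi'-\sum_{m\ne0}e^{ims}\hat V_m\phi/(m\omega)$, with any $\phi'$
independent of $s$. The second-order equation has a periodic solution $\phi_2$
exactly when
\begin{equation*}
i\partial_t\phi=\hat V_0\phi'+\Big(\bar V'-\nu\hat N
+\sum_{m=1}^3\frac{[\hat V_m,\hat V_m^\dagger]}{m\omega}\Big)\phi.
\end{equation*}
The commutators are diagonal in the bare basis, and the last sum has expectation
value $d_N$ in $|\zeta_N\rangle$. Projection on $\ker\hat V_0$ thus gives
Eq.~(\ref{Hef}), and the complementary projection determines $\phi'$.

The residual is $O(\lambda^3\omega)$ times a fixed moment of $\hat N$ in $\phi$.
Such moments are bounded for bounded $v_0t$, because $\Theta_N=O(v_0\sqrt{N+1})$.
Over times of order $1/(\lambda^2\omega)$ the total error is $O(\lambda)$.

\emph{Growth.} Put $N=3k$, and let $\hat b$ be the harmonic lowering operator in
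the index $k$. The transfer matrices of the recurrence $\hat H_{ef}f=Ef$ have
summable increments and converge to a rotation by $\pi/2$. For large $k$ their
eigenvalues are complex conjugates of modulus
$(\Theta_{3k-3}/\Theta_{3k})^{1/2}$, and their diagonalizing matrices also have
summable increments. So for every nonzero solution $|f_k|^2+|f_{k+1}|^2$ is
comparable to $1/\Theta_{3k}$, which is not summable. Hence $\hat H_{ef}$ has no
eigenvalues.

Both $\Theta_{3k}/\sqrt{k+1}$ and $d_{3k}-3\nu k$ are analytic in $1/k$ at
infinity, and the former tends to $v_0/\sqrt3$. Therefore
$[\hat b,\hat H_{ef}]=-v_0/\sqrt3+\hat K$, where $\hat K$ is a band matrix with
entries $O(1/k)$ and is thus compact. For a compact $\hat K$ and a state in the
continuous subspace, the RAGE theorem \cite{RS} states that
$t^{-1}\int_0^t\|\hat K\phi(t')\|\,dt'\to0$. Integrating the Heisenberg equation
for $\hat b$, we obtain
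\begin{equation*}
\|(\hat b-iv_0t/\sqrt3)\,\phi(t)\|=o(t).
\end{equation*}
So $\phi(t)$ is a state with $o(t^2)$ quanta, displaced by $iv_0t/\sqrt3$. It
follows that $N/(v_0t)^2\to1$ in probability. Since $0\le N-n\le2$ and
$q_N\to q$, this proves Eq.~(\ref{ball}).

\end{document}
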